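\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Accessibility and Hierarchical Accessibility\\ over Minimal Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\addvspace{10pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{10pt}}
\newcounter{examplenum}
\newenvironment{example}{\par\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\Fix}{\mathrm{Fix}}
\begin{document}
\maketitle

\begin{abstract}
Mihalik and Tschantz proved that finitely generated Coxeter groups are strongly accessible over minimal splittings. They asked what happens for finitely presented groups, and what happens for Coxeter groups when successive splittings need not be compatible. We answer both questions. Every finitely presented group is accessible over minimal splittings, and every sequence of such splittings terminates. The lengths of these sequences are bounded if and only if certain chains of finite index subgroups have bounded length. This condition holds for Coxeter groups and right-angled Artin groups, and fails for $BS(2,4)$. For Coxeter groups we replace a doubly exponential bound by one that is sharp up to a constant factor. We also bound the depth of every hierarchy of a Coxeter group over minimal splittings, and show that its terminal groups are FA and virtually visual.
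\end{abstract}

\section{Introduction}

M. Dunwoody proved in \cite{Du} that a finitely presented group cannot be split indefinitely over finite subgroups. M. Bestvina and M. Feighn \cite{BF} bounded the size of its reduced decompositions with small edge groups. For unrestricted edge groups there is no such bound. M. Mihalik and S. Tschantz \cite{MT} studied a restriction that compares the edge groups with one another and says nothing about their isomorphism type.

Call $H\le G$ a {\it splitting subgroup} if $G$ is a non-trivial amalgamated product or an HNN extension over $H$. A subgroup $K$ is {\it smaller} than $H$ if $[K:K\cap H]$ is finite and $[H:K\cap H]$ is not. The set $M(G)$ of {\it minimal splitting subgroups} consists of the splitting subgroups for which there is no smaller one. An $M(G)$-{\it decomposition} is a graph of groups decomposition of $G$ with edge groups in $M(G)$. A {\it splitting sequence} is a sequence of $M(G)$-decompositions, beginning with the trivial one, in which each step substitutes a non-trivial compatible one-edge splitting for a vertex and then reduces. Let $\sigma(G)$ be the supremum of the numbers of steps in such sequences. Then $G$ is {\it strongly accessible} over minimal splittings if $\sigma(G)<\infty$. It is {\it accessible} over them if its reduced $M(G)$-decompositions have boundedly many edges.

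The main theorem of \cite{MT} is that $\sigma(W)<\infty$ for every finitely generated Coxeter system $(W,S)$. Question 3 of that paper asks whether finitely presented groups are accessible, or strongly accessible, over finitely generated minimal splittings.

Our answer uses three numbers. Let $\beta(G)$ be the first Betti number of $G$. Let $\delta(G)$ be the least $d$ such that every $G$-tree receives an equivariant map from a $G$-tree with at most $d$ orbits of edges. By Dunwoody's work it is finite for finitely presented $G$. Finally, consider an edge $e=xy$ in the Bass-Serre tree of an $M(G)$-decomposition, with $G_e\ne G_y$, and a chain of proper inclusions
\begin{equation}\label{chain}
G_e=C_0<C_1<\cdots <C_k,\qquad C_k\le G_x,\qquad [C_k:C_0]<\infty .
\end{equation}
Let $h(G)$ be the supremum of the lengths $k$ of these chains, or $0$ if $M(G)$ is empty.

\begin{theorem}\label{Main}
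Suppose $G$ is finitely presented. Then every member of $M(G)$ is finitely generated, and:

1) A reduced $M(G)$-decomposition has at most $2(\delta(G)+\beta(G))$ edges.

2) There is no infinite splitting sequence.

3) $h(G)\le \sigma(G)\le (2h(G)+1)(\delta(G)+2\beta(G))$. In particular, $G$ is strongly accessible over minimal splittings if and only if $h(G)<\infty$.
\end{theorem}

The condition in 3) can fail: $h=\infty$ for the Baumslag-Solitar group $BS(2,4)$. Hence accessibility and strong accessibility are different properties. No example separating them was known in \cite{MT}.

The bound for $\sigma(W)$ obtained in \cite{MT} is $3^N$, where $N\ge 2^{|S|}$. Let $\lambda(W)$ be the greatest length of a chain of finite subgroups of $W$.

\begin{corollary}\label{Cox}
Suppose $(W,S)$ is a Coxeter system with $S$ finite and non-empty. Then a reduced $M(W)$-decomposition has at most $2|S|-2$ edges, and
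$$\sigma(W)\le (2\lambda(W)+1)(|S|-1).$$
\end{corollary}

For right-angled $W$ this gives $\sigma(W)<2|S|^2$. There are examples with $2|S|-4$ edges, and examples within a factor of $6$ of the second bound.

Question 1 of \cite{MT} drops compatibility. One passes to a vertex group $V$, forgets the adjacent edges, and splits $V$ over members of $M(V)$. The question is whether this process must stop, and whether the last group is FA and visual. It is shown in \cite{MT} that the process stops if every decomposition used is irreducible, since the vertex groups are then Coxeter groups of smaller rank. In general the vertex groups need not be Coxeter groups at all. Let $\mu(G)$ be the sum of the orders of the maximal finite subgroups of $G$, one from each conjugacy class.

\begin{theorem}\label{Hier}
Suppose $(W,S)$ is a finitely generated Coxeter system and $W=V_0,V_1,\ldots ,V_n$ are such that each $V_{i+1}$ is a vertex group of a non-trivial $M(V_i)$-decomposition of $V_i$. Then $n<\mu(W)^2$. If $M(V_n)$ is empty, then $V_n$ is FA and has finite index in a conjugate of a visual subgroup with complete presentation diagram.
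\end{theorem}

The words ``finite index" cannot be removed (example \ref{last}).

Among later results, the closest to part 1) of theorem \ref{Main} is that of M. Forester and A. Martino \cite{FM}, which bounds reduced decompositions with locally finite Bass-Serre tree and finitely generated stabilizers. Like them, we combine Dunwoody's resolution with a count inside one deformation space. That count, and the refinements we use, go back to V. Guirardel and G. Levitt \cite{GL1,GL2}. Statements like part 2) are known for cyclic edge groups \cite{RS} and for virtually polycyclic ones \cite[\S 13]{SS}. Related to part 3), E. Fioravanti \cite[\S 2]{Fi} bounds chains of deformation spaces over an intersection-closed family of elliptic subgroups, assuming accessibility and a bound on chains in the family. The closest general result to theorem \ref{Hier} is that of L. Louder and N. Touikan \cite{LT}. It concerns slender edge groups and excludes dihedral actions of them. Our hierarchies need satisfy neither restriction.

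The paper is organized as follows. In \S 2 we review graphs of groups and Dunwoody's tracks. In \S 3 we collect facts about Coxeter groups and isolate the property of minimal splittings that we use, called tightness.

In \S 4 we introduce thickenings, the main tool for theorem \ref{Hier}. A vertex group of a tight splitting of a Coxeter group can be thickened to a Coxeter group (proposition \ref{Step}), and tight splittings extend to thickenings (lemma \ref{Tight}).

The main results are proved in \S 5. In \S 6 we treat right-angled Artin groups, give examples, and list two questions.

\section{Graphs of Groups and Resolutions}

Actions on trees are simplicial and without inversions, and $G_p$ is the stabilizer of a vertex or edge $p$. A subgroup is {\it elliptic} if it fixes a vertex. A group with an elliptic subgroup of finite index is elliptic, as is a finitely generated group without hyperbolic elements \cite{Se}. If $G$ has a hyperbolic element, there is a unique minimal invariant subtree, and its edge stabilizers are splitting subgroups.

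A {\it decomposition} of $G$ is a finite graph of groups with fundamental group $G$ whose Bass-Serre tree has no proper invariant subtree. Equivalently, no vertex of valence one has the same group as its edge. It is {\it non-trivial} if it has an edge. Terms defined for trees are applied to decompositions through their Bass-Serre trees.

A {\it map} $T'\to T$ of $G$-trees is an equivariant map of vertex sets. An edge $e'$ of $T'$ {\it covers} an edge $e$ of $T$ if $e$ separates the images of the endpoints of $e'$. In that case $G_{e'}\le G_e$. If $T$ has no proper invariant subtree, every edge of $T$ is covered. We say $T'$ {\it dominates} $T$ if a map exists, that is, if every subgroup elliptic in $T'$ is elliptic in $T$. Domination is {\it strict} if $T$ does not dominate $T'$. Each term of a splitting sequence strictly dominates the one before.

If an edge $f$ of a decomposition joins distinct vertices $u$ and $w$ and $G_f=G_u$, we may collapse $f$. We then say $u$ is {\it absorbed} into $w$. This changes neither $G_w$ nor the elliptic subgroups. To {\it reduce} is to repeat this move for as long as possible.

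A vertex is {\it big} if its group properly contains the edge group at each incident end of an edge. The group of a big vertex fixes only one vertex of the tree. It is therefore a maximal elliptic subgroup, and a vertex stabilizer in every tree with the same elliptic subgroups. Distinct big vertices of a decomposition have non-conjugate groups. In a reduced decomposition, a vertex that carries no loop is big.

\begin{lemma}\label{Count}
If a reduced decomposition $\Lambda$ of $G$ has the same elliptic subgroups as a decomposition $\Psi$ with $d$ edges, then $\Lambda$ has at most $d+\beta(G)$ edges.
\end{lemma}

\begin{proof}
The fundamental group of either graph is the quotient of $G$ by the subgroup generated by the elliptic elements. So the graphs have the same first Betti number $b\le\beta(G)$. At most $b$ vertices of $\Lambda$ carry a loop. The others are big, and so correspond to distinct vertices of $\Psi$. Now compare Euler characteristics.
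\end{proof}

\begin{lemma}\label{Absorb}
Suppose $\Lambda'$ is obtained from $\Lambda$ by substituting compatible reduced decompositions for some vertices. When $\Lambda'$ is reduced, no new edge is collapsed. If $\Lambda$ is reduced, no untouched vertex of $\Lambda$ is absorbed.
\end{lemma}

\begin{proof}
A new edge is a loop or has a group that is proper at both ends. Both properties persist under collapses. Suppose $\Lambda$ is reduced and $v$ is untouched. Initially every non-loop edge at $v$ has a group proper in $G_v$. If $u$ is absorbed into $v$, the edges that arrive at $v$ have groups contained in $G_u$, which is proper in $G_v$. So this property also persists.
\end{proof}

Recall that if $G$ and the edge groups of a decomposition are finitely generated, then so are the vertex groups. The next lemma is a case of the standard refinement of \cite{GL2}.

\begin{lemma}\label{Refine}
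Suppose $G$ is finitely generated, $T'$ dominates a decomposition $\Lambda$, and the edge groups of $\Lambda$ are finitely generated and elliptic in $T'$. For each vertex $v$, let $\Phi_v$ be obtained by reducing the decomposition of $G_v$ given by a minimal $G_v$-invariant subtree of $T'$. Then the $\Phi_v$ are compatible with $\Lambda$, and substituting them gives a decomposition with the same elliptic subgroups as $T'$.
\end{lemma}

\begin{proof}
A subgroup of $G_v$ is elliptic in $\Phi_v$ if and only if it is elliptic in $T'$. Every subgroup elliptic in $T'$ is conjugate into some $G_v$.
\end{proof}

A finitely presented group $G$ acts freely and cocompactly on a simply connected simplicial $2$-complex $X$. Let $\phi$ be an equivariant map from the vertices of $X$ to those of a $G$-tree $T$. An edge of $X$ {\it crosses} an edge $e$ of $T$ if $e$ separates the images of its endpoints. A {\it track over $e$} is a class of edges crossing $e$, for the equivalence relation generated by lying in a common triangle. Its stabilizer is the subgroup of $G_e$ preserving it. The following is Dunwoody's resolution theorem (see \cite{Du} and \cite[theorem 1.6]{DF}).

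\begin{theorem}\label{Res}
The tracks are the edges of a $G$-tree $T_\phi$, and there is a map $T_\phi\to T$ under which a track over $e$ covers $e$ and no other edge. Track stabilizers are finitely generated. After erasing the vertices that merely subdivide an edge, the number of orbits of edges of $T_\phi$ is bounded in terms of $X/G$ alone. In particular, $\delta(G)<\infty$. $\square$
\end{theorem}

\section{Preliminary results}

Let $(W,S)$ be a finitely generated Coxeter system. The subgroups $\langle A\rangle$ with $A\subset S$ are {\it visual}, and their conjugates are {\it parabolic}. We call $wAw^{-1}$ a {\it basis} of $w\langle A\rangle w^{-1}$. The set $A$ is {\it spherical} if $\langle A\rangle$ is finite, and {\it complete} if $st$ has finite order for all $s,t\in A$. Since $\beta(W)=0$, the graph of any decomposition of $W$ is a tree. We use four known facts.

\begin{enumerate}
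\item[(C1)] Every $W$-tree is dominated by a reduced decomposition with visual vertex and edge groups, whose edge maps are inclusions. In it, the vertices and edges whose groups contain a given $s\in S$ form a subtree \cite{MTV}.

\item[(C2)] The intersection of two parabolic subgroups is parabolic. If $P\le P'$ are parabolic, any basis of $P$ is $P'$-conjugate to a subset of any basis of $P'$ \cite[lemmas 14, 20]{MT}.

\item[(C3)] Every finite subgroup lies in a finite parabolic subgroup (Tits; see \cite[lemma 11]{MT}).

\item[(C4)] If $\langle A\rangle$ has finite index in $H\le W$, then $H=\langle A_0\rangle\times F$. Here $A_0\subset A$, and $F$ is a finite subgroup of $\langle A_0^\perp\rangle$, where $A_0^\perp$ is the set of members of $S-A_0$ commuting with $A_0$ \cite[proposition 21]{MT}. (For finite $H$ take $A_0=\emptyset$.)
\end{enumerate}

By (C2), all bases of a parabolic subgroup have the same size, its {\it rank}, and rank increases under proper inclusion. So each subgroup $H$ lies in a least parabolic subgroup $\Pc(H)$. In (C4), $\Pc(F)$ is a finite parabolic subgroup of $\langle A_0^\perp\rangle$, and hence $\langle A_0\rangle\times\Pc(F)$ is parabolic. This gives:

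\begin{lemma}\label{Over}
If $H\le W$ has a parabolic subgroup $P_0$ of finite index, then $H=P\times F$ and $\Pc(H)=P\times\Pc(F)$, where $P\le P_0$ is parabolic and $\Pc(F)$ is finite. $\square$
\end{lemma}

\begin{lemma}\label{Mu}
If $J$ is a proper subset of $S$, then $\mu(\langle J\rangle)<\mu(W)<\infty$.
\end{lemma}

\begin{proof}
We first recall why $\mu(W)=\sum|\langle A\rangle|$, summed over the maximal spherical $A\subset S$. Suppose such an $\langle A\rangle$ is conjugate into a finite $\langle B\rangle$. By \cite[lemma 20]{MT}, $uAu^{-1}\subset B$ for some $u$ that is shortest in $\langle B\rangle u\langle A\rangle$. If $w$ is the longest element of $\langle A\rangle$, lengths add on both sides of $uw=(uwu^{-1})u$. If $u\ne 1$, a geodesic for $u$ ends in some $s\notin A$, and each member of $A\cup\{s\}$ shortens $uw$. Then $A\cup\{s\}$ is spherical \cite[lemma 15]{MT}, contrary to maximality. So $u=1$ and $A\subset B$. With (C3) this gives the formula.

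Extend each maximal spherical subset $A$ of $J$ to a maximal spherical subset $\hat A$ of $S$. Then $\hat A\cap J=A$, so $A\mapsto\hat A$ is injective. Some maximal spherical subset of $S$ is not contained in $J$, so the inequality is strict.
\end{proof}

Now let $G$ be any group. Call a $G$-tree $T$ {\it tight} if for every map $T'\to T$ of $G$-trees, each edge $e$ of $T$ is covered by an edge $e'$ with $[G_e:G_{e'}]<\infty$. A tight tree has no proper invariant subtree, and its edge stabilizers are elliptic in every tree that dominates it.

\begin{lemma}\label{Min}
1) A splitting subgroup contained in $H\in M(G)$ has finite index in $H$. A splitting subgroup commensurable with $H$ belongs to $M(G)$.

2) Every $M(G)$-decomposition is tight.

3) If $G$ is finitely presented, the members of $M(G)$ are finitely generated, and every $M(G)$-decomposition is dominated by one with at most $\delta(G)$ edges.
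\end{lemma}

\begin{proof}
Part 1) holds because a subgroup of infinite index is smaller, and the relation ``smaller" depends only on commensurability classes.

Let $T$ be the tree of a non-trivial $M(G)$-decomposition and $T'\to T$ a map. An element hyperbolic in $T$ is hyperbolic in $T'$, so $T'$ has a minimal invariant subtree. Each edge $e$ of $T$ is covered by an edge $e'$ of that subtree. As $G_{e'}$ is a splitting subgroup, 2) follows from 1).

Finite generation follows from 2) and theorem \ref{Res}. For the last assertion, map a tree with at most $\delta(G)$ orbits of edges to $T$, pass to its minimal subtree, and collapse the edges that cover nothing. By 1), the remaining edge groups are in $M(G)$.
\end{proof}

\section{Thickenings and Tight Splittings}

Let $Z$ be a $G$-tree and $\Omega$ an invariant set of its vertices. Suppose finite subgroups $F_c\le G$, $c\in\Omega$, are given such that $F_{gc}=gF_cg^{-1}$ and {\it $c$ is the only vertex of $Z$ fixed by $F_c$}. For one $c$ in each orbit, embed $G_c$ in a group $G_cN_c$, where $N_c$ is a finite normal subgroup and $G_c\cap N_c=F_c$. Let $G^*$ be obtained by amalgamating each of these groups to $G$ along $G_c$. We call $G^*$ a {\it thickening} of $G$, and put $N_{gc}=gN_cg^{-1}$ for $g\in G$. For instance, $S_3\ast\mathbb Z_2$ is a thickening of $\mathbb Z_3\ast\mathbb Z_2$.

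Thus $G^*$ is the fundamental group of a star of groups, which we allow to be infinite. Let $Y$ be its Bass-Serre tree and $o$ the central vertex, with stabilizer $G$. The neighbors $\bar c$ of $o$ are indexed by $c\in\Omega$. The vertex $\bar c$ has stabilizer $G_cN_c$, the edge $o\bar c$ has stabilizer $G_c$, and $N_c$ is transitive on the edges at $\bar c$.

\begin{lemma}\label{Axis}
If $c\ne d$ are in $\Omega$, some element of $F_cF_d$ is hyperbolic in $Z$ with axis containing $c$ and $d$.
\end{lemma}

\begin{proof}
Choose $a\in F_c$ moving the first edge of $[c,d]$ and $b\in F_d$ moving the last. Their fixed trees are disjoint and joined by $[c,d]$. Take $ab$.
\end{proof}

We twice use the following gluing construction. Suppose a tree $U_z$ is given for each vertex $z$ of an indexing tree, and for each edge $zz'$ a non-empty subtree of $U_z$ is identified with a subtree of $U_{z'}$. The result is a tree in which each $U_z$ embeds, and the indices $z$ for which $U_z$ contains a given vertex or edge span a subtree. This follows by induction for a finite indexing tree, and in general by taking a union.

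\begin{lemma}\label{Extend}
Every $G$-tree $T$ is a $G$-invariant subtree of a $G^*$-tree $T^*$ with $T^*/G^*=T/G$ and the following property. For each vertex or edge $p$ of $T$, the stabilizer $G^*_p$ is the thickening of $G_p$ defined by $Z$, the set
$$\Omega_p=\{c\in\Omega: F_c\le G_p\},$$
and the groups $F_c$ and $N_c$ for $c\in\Omega_p$.
\end{lemma}

\begin{proof}
Glue $G^*$-equivariantly over $Y$. At $o$ put $T$. At $\bar c$ put a copy of the non-empty tree $\Fix_T(F_c)$, on which $G_cN_c$ acts through $G_cN_c/N_c=G_c/F_c$. Attach it to $T$ by inclusion. The quotient map $T\to T/G$ extends to a $G^*$-invariant map on the resulting tree $T^*$, and $T^*=G^*T$. So there are no inversions and $T^*/G^*=T/G$.

The group $G^*_p$ acts on the subtree $Y(p)$ indexing the pieces that contain $p$. If $p\in xT$, then $x^{-1}p=gp$ for some $g\in G$, and $xg\in G_p^*$ takes $o$ to $xo$. So $G_p^*$ is transitive on the translates of $o$ in $Y(p)$. A neighbor $\bar c$ of $o$ is in $Y(p)$ exactly when $c\in\Omega_p$. In that case $N_c$ fixes $p$, so the stabilizer of $\bar c$ in $G^*_p$ is $(G_p\cap G_c)N_c$, and it is transitive on the edges at $\bar c$. Hence $Y(p)/G_p^*$ is the required star of groups.
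\end{proof}

\begin{lemma}\label{Tight}
If $T$ is a tight $G$-tree, then $T^*$ is a tight $G^*$-tree.
\end{lemma}

\begin{proof}
Let $T'\to T^*$ be a map of $G^*$-trees. It suffices to consider an edge $e$ of $T$, and to find an edge covering $e$ whose $G^*_e$-orbit is finite.

Subdivide $Z$ so that no two members of $\Omega$ are adjacent. Let $U_z$ be a copy of $\Fix_{T'}(N_z)$ for $z\in\Omega$, and a copy of $T'$ for the other vertices $z$. Glue over $Z$, identifying adjacent pieces along their intersection in $T'$. The diagonal action makes the result a $G$-tree $U$, with a natural simplicial $G$-map $q:U\to T'$. Apply the tightness of $T$ to
$$U\to T'\to T^*\to T,$$
where the last map is nearest point projection. We obtain an edge $u$ of $U$ with $[G_e:G_u]<\infty$ such that $e'=q(u)$ covers $e$. In particular, the orbit $G_ee'$ is finite.

By lemma \ref{Extend}, $G_e^*=G_eN$, where $N$ is generated by the $N_c$ with $c\in\Omega_e$. If $\Omega_e$ has at most one member, $N$ is finite and we are done. Otherwise, let $c\in\Omega_e$. By lemma \ref{Axis}, some element of $G_e$ is hyperbolic in $Z$ with axis through $c$. A positive power of it fixes $u$, and so preserves the subtree $\{z:u\in U_z\}$. This subtree therefore contains the axis. Hence $u\in U_c$, and $N_c$ fixes $e'$. As $c$ was arbitrary, $G^*_ee'=G_ee'$ is finite.
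\end{proof}

In the next two lemmas, the finite subgroups of all groups involved are assumed to have bounded order. By lemma \ref{Axis}, a finite subgroup $H\le G$ contains $F_c$ for at most one $c$, and in that case $H\le G_c$. Put $H^\sharp=HN_c$ if there is such a $c$, and $H^\sharp=H$ otherwise. This operation respects inclusion and $G$-conjugation.

\begin{lemma}\label{Finite}
Let $R$, $R_1$ and $R_2$ denote maximal finite subgroups of $G$.

1) Every finite subgroup of $G^*$ is conjugate into some $R^\sharp$.

2) Every finite subgroup of $G^*$ containing $R$ lies in $R^\sharp$.

3) If $R_1^\sharp$ and $R_2^\sharp$ are conjugate in $G^*$, then $R_1$ and $R_2$ are conjugate in $G$.

\noindent In particular, $\mu(G)\le\mu(G^*)$.
\end{lemma}

\begin{proof}
After conjugation, a finite $K\le G^*$ lies in $G$ or in some $G_cN_c$. In the second case $K\le H^\sharp$ for $H=KN_c\cap G_c$. This proves 1).

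Apply lemma \ref{Extend} to $Z$ itself. In $Z^*$, a vertex $c\in\Omega$ has stabilizer $G_cN_c$, and the edges of $Z$ keep their stabilizers. Every edge of $Z^*$ at $c$ is a $G_cN_c$-translate of an edge of $Z$ at $c$. So its stabilizer meets $N_c$ in a group of order less than $|F_c|$. Hence $F_c$ fixes only $c$ in $Z^*$.

If $R$ fixes no member of $\Omega$, then $R^\sharp=R$ fixes only $o$ in $Y$. A finite group containing $R$ then lies in $G$ and equals $R$. If $R\le G_c$, then $F_c\le R$ by maximality. A finite group containing $R$ fixes $c$ in $Z^*$, and so lies in $G_cN_c$. Since $R^\sharp/N_c=R/F_c$ is a maximal finite subgroup of $G_c/F_c$, part 2) follows.

Suppose $xR_1^\sharp x^{-1}=R_2^\sharp$. If $R_1$ fixes no member of $\Omega$, then $R_2^\sharp$ fixes only $xo$ in $Y$. It thus lies in no $G_cN_c$, so it equals $R_2$ and fixes $o$, and $x\in G$. The same applies with $R_1$ and $R_2$ exchanged. Otherwise $R_1\le G_c$ and $R_2\le G_d$ with $c,d\in\Omega$, and $xc=d$ in $Z^*$. As $Z^*/G^*=Z/G$, we have $x=gn$ with $g\in G$ and $n\in N_c\le R_1^\sharp$. Then $gR_1^\sharp g^{-1}=R_2^\sharp$, and intersecting with $G$ proves 3).
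\end{proof}

Call a subgroup $H$ {\it deficient} in $G$ if both of the following hold.
\begin{enumerate}
\item[(D1)] Two maximal finite subgroups of $H$ that have $G$-conjugates in a common finite subgroup of $G$ are conjugate in $H$.
\item[(D2)] Some finite subgroup of $G$ has no conjugate in $H$.
\end{enumerate}

\begin{lemma}\label{Def}
1) If $H$ is deficient in $G$ and $\mu(G)<\infty$, then $\mu(H)<\mu(G)$.

2) If $G\ne G^*$, then $G$ is deficient in $G^*$.

3) Let $v$ be a vertex of a $G$-tree $T$. If its stabilizer $G^*_v$ for the action on $T^*$ is deficient in $G^*$, then $G_v$ is deficient in $G$.
\end{lemma}

\begin{proof}
1) Enlarge a representative of each class of maximal finite subgroups of $H$ to a maximal finite subgroup of $G$. By (D1) this is injective on classes. By (D2) some class is missed or some enlargement is proper.

2) Parts 2) and 3) of lemma \ref{Finite} give (D1). Some $N_c$ differs from $F_c$, and it fixes only $\bar c$ in $Y$. This gives (D2).

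3) On finite subgroups of $G_v$, the operations $\sharp$ for $G_v\le G_v^*$ and for $G\le G^*$ agree. Suppose maximal finite subgroups $R_1$, $R_2$ of $G_v$ are $G$-conjugate into a finite $K\le G$. Then $R_1^\sharp$ and $R_2^\sharp$ are maximal finite subgroups of $G_v^*$ that are conjugate into $K^\sharp$. So they are conjugate in $G_v^*$, and by lemma \ref{Finite}, $R_1$ and $R_2$ are conjugate in $G_v$. If every maximal finite $R\le G$ were conjugate into $G_v$, every $R^\sharp$ would be conjugate into $G_v^*$. By part 1) of lemma \ref{Finite}, this would contradict (D2) for $G_v^*$.
\end{proof}

The first paragraph of the next proof follows the analysis of vertex groups in \cite[\S 4]{MT}. The change of generators at the end is in the spirit of diagram twisting \cite{BMMN}.

\begin{proposition}\label{Step}
Suppose $(W,S)$ is a finitely generated Coxeter system and $V$ is a vertex group of a tight decomposition $\Lambda$ of $W$. Then there are a finite Coxeter generating set $S'$ of $W$ and $J\subset S'$ such that $\langle J\rangle$ is a thickening of $V$. Every complete subset of $S'$ is conjugate to a subset of $S$.
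\end{proposition}

\begin{proof}
Let $T$ be the tree of $\Lambda$, with $V=W_v$. By (C1) there is a map $\psi:T'\to T$ where $T'$ has parabolic stabilizers. By tightness, each edge stabilizer of $T$ has finite index over one of $T'$. So lemma \ref{Refine} applies. Let $\Lambda'$ be the refinement it provides, and let $\hat\Lambda$ be obtained by reducing $\Lambda'$. All graphs are trees, so all vertices of $\hat\Lambda$ and of $\Phi_v$ are big. Hence the vertex groups of $\hat\Lambda$ are vertex stabilizers of $T'$ and are parabolic. So are its edge groups, being intersections of adjacent vertex groups. A vertex group $L$ of $\Phi_v$ is maximal among the subgroups of $V$ elliptic in $T'$, so $L=V\cap W_u$ for a vertex $u$ of $T'$. If $\psi(u)=v$, then $L=W_u$ is parabolic. If not, $L$ fixes the first edge $e$ of $[v,\psi(u)]$, and $L=W_e$ by maximality. In both cases lemma \ref{Over} applies to $L$.

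Regard the groups of $\Lambda'$ as subgroups of $W$, with inclusions as edge maps, so that the vertex groups $L_x$ of $\Phi_v$ generate $V$. By lemma \ref{Absorb}, the graph of $\Phi_v$ is a subtree of the graph of $\hat\Lambda$, with the same edge groups, and
$$L_x\le\Pc(L_x)\le\hat\Lambda(x).$$
By the normal form theorem, the group $V^+$ generated by the $\Pc(L_x)$ is their tree product along the edge groups of $\Phi_v$. Equivalently, $V^+$ is obtained by amalgamating each $\Pc(L_x)$ to $V$ along $L_x$.

We claim $V^+$ is a thickening of $V$. Let $Z$ be the tree of $\Phi_v$, and $\Omega$ the set of its vertices with non-parabolic stabilizer. For such a vertex $x$, write $L_x=P\times F$ as in lemma \ref{Over}, and put $F_x=F$ and $N_x=\Pc(F)$. Then $N_x$ is finite and normal in $\Pc(L_x)=L_xN_x$, and $L_x\cap N_x=F_x$. Suppose $F_x$ fixed an edge of $Z$ at $x$. The stabilizer of that edge is parabolic, so it would contain $N_x$, and $L_x$ would equal $\Pc(L_x)$. Hence $F_x$ fixes only $x$, and the claim is proved.

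Now root $\hat\Lambda$ at a vertex of $\Phi_v$. Moving outward, we choose a basis $S_x$ of each $\hat\Lambda(x)$, containing a basis $J_x$ of $\Pc(L_x)$ when $x$ is in $\Phi_v$. At the root this is possible by (C2). Suppose the choice has been made at $x$, and an edge $f$ leads outward from $x$ to $y$. We may conjugate all the groups at $f$ and beyond by one element of $\hat\Lambda(x)$, and $W$ is still the tree product. If $f$ is in $\Phi_v$ we take this element from $\Pc(L_x)$, so that $V^+$ is unchanged. By (C2) we can thus arrange that the group of $f$ has a basis contained in $S_x$, and in $J_x$ if $f$ is in $\Phi_v$. Again by (C2), this basis extends to a basis $J_y$ (if $y$ is in $\Phi_v$), and then to a basis $S_y$.

Put $S'=\bigcup S_x$ and $J=\bigcup J_x$. The presentation of $W$ as a tree product is a Coxeter presentation on $S'$, and $\langle J\rangle=V^+$. For $s\in S'$, the vertices $x$ with $s\in S_x$ span a subtree. For the members of a complete set these subtrees meet in pairs, and so have a common vertex $x$. The set then lies in $S_x$, which is conjugate to a subset of $S$.
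\end{proof}

\section{Accessibility}

We begin with finitely presented groups, and abbreviate $\beta(G)$, $\delta(G)$ and $h(G)$ to $\beta$, $\delta$ and $h$. By lemma \ref{Min}, all edge and vertex groups of their $M(G)$-decompositions are finitely generated.

\begin{lemma}\label{One}
Suppose $G$ is finitely presented, $\Lambda$ and $\Psi$ are $M(G)$-decompositions, and $\Psi$ strictly dominates $\Lambda$. Then some vertex group $G_v$ of $\Lambda$ has a non-trivial one-edge splitting with the following properties. Each subgroup of $G_v$ that has finite index over an incident edge group is elliptic in it. However it is substituted for $v$, the result is an $M(G)$-decomposition dominated by $\Psi$.
\end{lemma}

\begin{proof}
Choose $G_v$ not elliptic in $\Psi$. In its minimal subtree of the tree of $\Psi$, collapse all $G_v$-orbits of edges but one. Subgroups of $G_v$ elliptic in $\Psi$ are elliptic in the resulting splitting. This gives the domination and, since $\Lambda$ is tight, the first property. Substitution creates no vertex of valence one whose group is that of its edge. So the new edge group is a splitting subgroup of $G$. It lies in an edge stabilizer of $\Psi$, and so belongs to $M(G)$.
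\end{proof}

We prove parts 2) and 3) of theorem \ref{Main} in a slightly stronger form. Call a sequence $\Psi_0,\Psi_1,\ldots$ of $M(G)$-decompositions {\it increasing} if each term strictly dominates the one before. Splitting sequences are increasing.

\medskip

\noindent{\bf Theorem \ref{Main}} {\it Suppose $G$ is finitely presented. Then:

1) A reduced $M(G)$-decomposition has at most $2(\delta+\beta)$ edges.

2) There is no infinite increasing sequence.

3) An increasing sequence has at most $(2h+1)(\delta+2\beta)$ steps, and $\sigma(G)\ge h$.}

\begin{proof}
Part 1). Let $\Lambda$ be a reduced $M(G)$-decomposition with $m$ edges. It is dominated by a decomposition $\Psi$ with at most $\delta$ edges. As $\Lambda$ is tight, we may refine it by lemma \ref{Refine}, adding $\nu$ edges, and then reduce, collapsing $\kappa$ edges. By lemma \ref{Count},
$$m-\kappa+\nu\le\delta+\beta .$$
By lemma \ref{Absorb}, $\kappa\le m$, and only vertices of non-trivial $\Phi_v$ are absorbed. There are at most $2\nu$ of these, so $\kappa\le2\nu$. Hence $m\le (m-\kappa)+2\nu\le 2(\delta+\beta)$.

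\medskip

Part 2). Suppose there is an infinite increasing sequence $(\Psi_i)$. A decomposition dominated by $\Psi_i$ is strictly dominated by $\Psi_{i+1}$. So lemma \ref{One} yields $M(G)$-decompositions $\Theta_0,\Theta_1,\ldots$, with $\Theta_0$ trivial, each obtained from the last by substituting a non-trivial one-edge splitting for a vertex, {\it without} reducing.

Choose vertices $v_j$ of $\Theta_j$, with $v_{j+1}$ collapsing to $v_j$, such that infinitely many later edges collapse to each $v_j$. Omit the steps that split a vertex other than $v_j$, by collapsing their edges. After renumbering, step $j$ splits $v_j$. At most $\beta$ steps are HNN extensions. Each other step replaces $v_j$ by $v_{j+1}$ and a vertex $u_j$ that is never split.

By part 1), applied to a reduction, each $\Theta_j$ has at most $2(\delta+\beta)+1$ big vertices. So for large $j$, the vertex $u_j$ is not big. Its group properly contains the new edge group, so it equals the edge group at an old end of an edge, which has moved from $v_j$ to $u_j$. Hence the valence of $v_j$ is eventually non-increasing, and then constant. From then on each $u_j$ has valence two, and each step replaces exactly one of the ends at $v_j$ by an end of the new edge. One of these finitely many positions is refilled infinitely often. We obtain edges $f_1,f_2,\ldots$ and vertices $w_1,w_2,\ldots$ among the $u_j$ such that $w_i$ has valence two, lies between $f_i$ and $f_{i+1}$, and
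\begin{equation}\label{funnel}
G_{f_{i+1}}<G_{w_i}=G_{f_i}.
\end{equation}

Let $T_j$ be the tree of $\Theta_j$ and let $X$ be as in theorem \ref{Res}. Since $G$ acts freely on $X$, we can choose equivariant maps $\phi_j$ from its vertices to those of $T_j$ that commute with the collapses $T_{j+1}\to T_j$. Call a vertex of $T_j$ {\it occupied} if it is the image of a vertex of $X$, or the median of the images of the vertices of a triangle. Collapses preserve medians. So once a vertex or triangle of $X$ occupies a lift of $w_i$, it does so at all later stages. As $X/G$ is finite, only finitely many $w_i$ ever have an occupied lift. Discarding initial terms, we may assume that none does.

Let $e$ be a lift of $f_1$, oriented toward a lift of $w_1$. It persists in all later trees, and the tracks over $e$ do not depend on $j$. By tightness and theorem \ref{Res}, the stabilizer $D$ of one of these tracks has finite index in $G_e$.

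Given $m$, take $j$ so large that $w_m$ is a vertex of $\Theta_j$. Let $E$ be the set of reduced paths of length $m$ in $T_j$ that begin with $e$. By (\ref{funnel}), a lift of $w_i$ meets just one lift of $f_i$, and its stabilizer is transitive on the remaining edges, of which there are at least two. Hence $G_e$ is transitive on $E$, and $|E|\ge2^{m-1}$.

A geodesic that contains $e$ and has occupied endpoints contains exactly one member of $E$, since it cannot stop at a lift of any $w_i$. So each edge of $X$ crossing $e$ determines a member of $E$, in a $G_e$-equivariant way. If two sides of a triangle cross $e$, their geodesics share a segment that contains $e$ and joins the median to the image of a vertex. So they determine the same member. Thus a whole track determines one member of $E$, and $D$ fixes it. Then $[G_e:D]\ge 2^{m-1}$ for every $m$, a contradiction.

\medskip

Part 3). For the upper bound we may assume $h<\infty$. A {\it marking} of a reduced $M(G)$-decomposition assigns to each end of each edge a chain (\ref{chain}) in the vertex group at that end, of length at most $h$. Its {\it weight} is
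$$(\hbox{number of edges})+(\hbox{sum of the lengths of the chains})+(h+1)b,$$
where $b$ is the first Betti number of the graph. With $m$ edges, the weight is at most $(2h+1)m+(h+1)\beta$.

\medskip

\noindent{\bf Claim.} If an $M(G)$-decomposition $\Psi$ strictly dominates a marked decomposition $\Lambda$, then $\Psi$ dominates a marked decomposition of greater weight.

\medskip

Split a vertex $v$ as in lemma \ref{One}, over a group $C$. The top group of each chain at $v$ is elliptic in this splitting. So we can attach each old end at a vertex fixed by its top group, and keep all the chains. Give the two ends of the new edge chains of length $0$, and reduce. By lemma \ref{Absorb}, the new edge survives and only its own vertices can be absorbed. Chains on surviving edges persist, since vertex groups only grow. When a vertex $u$ is absorbed across $f$, we have $G_f=G_u$, so the chain of $f$ at $u$ has length $0$. The loss of weight is therefore $k+1$, where $G_f=C_0<\cdots<C_k$ is the chain at the other end of $f$.

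If the splitting is an HNN extension, at most one vertex is absorbed. We lose at most $h+1$ and gain $1+(h+1)$.

If it is an amalgamated product, then $C<G_u=G_f$, and the index is finite by lemma \ref{Min}. Give the end of the new edge that was created at $u$ the chain
$$C<C_0<\cdots<C_k .$$
This restores the lost $k+1$. The group $C$ is also proper at the opposite end, so $k+1\le h$ by the definition of $h$. Each of the two new vertices is absorbed at most once, so each end is used at most once. The weight thus increases by $1$, and the claim is proved.

Let $\Psi_0,\ldots,\Psi_n$ be increasing. By lemma \ref{Min}, $\Psi_n$ is dominated by an $M(G)$-decomposition $\Psi_{n+1}$ with at most $\delta$ edges. Start from the trivial decomposition, of weight $0$, and apply the claim with $\Psi_1$ for as long as possible. Weights are bounded by part 1), so we reach a decomposition with the same elliptic subgroups as $\Psi_1$. Continue with $\Psi_2,\ldots,\Psi_{n+1}$. The claim is used at least $n$ times, and by lemma \ref{Count} the final decomposition has at most $\delta+\beta$ edges. Hence
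$$n\le(2h+1)(\delta+\beta)+(h+1)\beta\le(2h+1)(\delta+2\beta).$$

For the lower bound, take a chain (\ref{chain}) with $G_e\ne G_y$. Collapsing the other edges, assume the decomposition has one edge. For $i<k$, replace this edge by a path of two edges. The edge at $x$ and the middle vertex have group $C_i$, and the edge at $y$ has group $C_0$. Collapse the edge at $y$. The result is a non-trivial one-edge splitting $\Lambda^i$ over $C_i$, with a vertex group $B_i=C_i\ast_{C_0}G_y$. By lemma \ref{Min}, $C_i\in M(G)$. For $i>0$, the splitting $B_i=C_i\ast_{C_{i-1}}B_{i-1}$ is non-trivial and compatible with $\Lambda^i$. Substituting it and reducing gives $\Lambda^{i-1}$. So the trivial decomposition, followed by $\Lambda^{k-1},\ldots,\Lambda^0$, is a splitting sequence with $k$ steps.
\end{proof}

\noindent{\bf Proof of corollary \ref{Cox}:} Root a decomposition as in (C1). Since it is reduced, each vertex group contains a member of $S$ that is not in the group of the edge toward the root. (For the root, take any member.) By the subtree property these members are distinct. So there are at most $|S|$ vertices, and $\delta(W)\le|S|-1$.

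In a chain (\ref{chain}), the group $C_0$ has a parabolic subgroup of finite index, by (C1) and tightness. By lemma \ref{Over}, $C_k=P\times F$ with $P\le C_0$ and $F$ finite. The groups $C_i\cap F$ are distinct, so $h(W)\le\lambda(W)$. Apply theorem \ref{Main} with $\beta(W)=0$. $\Box$

\bigskip

\noindent{\bf Theorem \ref{Hier}} {\it Suppose $(W,S)$ is a finitely generated Coxeter system, $V_0=W$, and $V_{i+1}$ is a vertex group of a non-trivial $M(V_i)$-decomposition for $0\le i<n$. Then $n<\mu(W)^2$. If $M(V_n)$ is empty, then $V_n$ is FA and has finite index in a conjugate of $\langle A\rangle$ for some complete $A\subset S$.}

\begin{proof}
We construct finitely generated Coxeter systems $(W_i,S_i)$, starting with $(W,S)$, such that:
\begin{enumerate}
\item[(a)] there are subgroups $V_i=G^0\le G^1\le\cdots\le G^r=W_i$ of $W$, each a thickening of the one before;
\item[(b)] each complete subset of $S_i$ is conjugate in $W$ to a subset of $S$.
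\end{enumerate}
Suppose this has been done for $i$. Let $T$ be the tree of the given decomposition of $V_i$, and $v$ a vertex with stabilizer $V_{i+1}$. By lemma \ref{Min}, $T$ is tight. By lemmas \ref{Extend} and \ref{Tight}, it extends step by step to a tight $W_i$-tree with the same finite quotient graph, and
$$V_{i+1}=G^0_v\le G^1_v\le\cdots\le G^r_v$$
is a chain of thickenings. Proposition \ref{Step}, applied to $(W_i,S_i)$, thickens $G_v^r$ to a subgroup $W_{i+1}=\langle J\rangle$ of $W_i$. With $S_{i+1}=J$, both (a) and (b) hold.

If $W_{i+1}\ne W_i$, then $\mu(W_{i+1})<\mu(W_i)$ by lemma \ref{Mu}. If $W_{i+1}=W_i$, then $W_i$ is a thickening of $G^r_v$, and a proper one since $V_i$ does not fix $v$. By part 2) of lemma \ref{Def}, $G_v^r$ is deficient in $G^r$. By part 3), used $r$ times, $V_{i+1}$ is deficient in $V_i$. Lemma \ref{Finite} gives
$$1\le\mu(V_i)\le\mu(W_i)\le\mu(W),$$
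so $\mu(V_{i+1})<\mu(V_i)$ by part 1) of lemma \ref{Def}. In both cases the pair $(\mu(W_i),\mu(V_i))$ decreases lexicographically. Hence $n<\mu(W)^2$.

Put $V=V_n$. We next show that if $V$ splits, then $M(V)$ is not empty. Call a splitting subgroup of $V$ {\it standard} if it is $V\cap P$ for some $P$ parabolic in $(W_n,S_n)$. Let $T$ be the tree of a one-edge splitting of $V$ over $K$. It extends to a $W_n$-tree, which by (C1) is dominated by a tree $T'$ with parabolic stabilizers. Projecting to $T$ gives a map $T'\to T$ of $V$-trees. The edge with stabilizer $K$ is covered by an edge of the minimal $V$-invariant subtree of $T'$. So every splitting subgroup contains a standard one.

For $H=V\cap P$ standard, let $P_H$ be a parabolic subgroup of least rank containing a finite index subgroup of $H$. By (C2), it lies in every parabolic subgroup with that property. In particular $P_H\le P$, so $V\cap P_H$ is a finite index subgroup of $H$. Choose $H$ so that the rank of $P_H$ is least. If some splitting subgroup is smaller than $H$, then so is a standard one $K$. Then $P_K\le P_H$, and these are equal by the choice of $H$. So $K$ and $H$ are commensurable, a contradiction. Hence $H\in M(V)$.

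Finally, suppose $M(V)$ is empty. Then $V$ does not split, so no $V$-tree has a hyperbolic element. By lemma \ref{Axis}, any thickening of $V$ has $|\Omega|\le1$, and so contains $V$ with finite index. It follows that the thickening has no hyperbolic element in any tree either. By induction along (a), $V$ has finite index in $W_n$ and $W_n$ does not split. Thus $V$ is finitely generated and FA. The set $S_n$ is complete, since $W_n$ would split over $\langle S_n-\{s,t\}\rangle$ if $st$ had infinite order. Now apply (b).
\end{proof}

\section{Artin Groups, Examples and Closing Questions}

\begin{corollary}
Finitely generated right-angled Artin groups are strongly accessible over minimal splittings.
\end{corollary}

\begin{proof}
We show $h(G)\le1$ for $G=A(\Gamma)$. Take a chain (\ref{chain}) in the tree of a one-edge splitting. If the tree is a line, then $[G_x:G_e]\le2$ and $k\le1$. Otherwise, a theorem of M. Hull \cite[theorem 1]{Hu} gives an induced subgraph $\Delta$ separating $\Gamma$ such that $A(\Delta)$ fixes an edge. We may take this edge to be $e$. As $A(\Delta)$ is a splitting subgroup, it has finite index in $C_k$. The retraction $G\to A(\Delta)$ therefore has finite kernel on $C_k$. Since $G$ is torsion-free, $C_k=A(\Delta)$ and $k=0$.
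\end{proof}

\begin{example}
Let $G=BS(2,4)=\langle a,t: ta^2t^{-1}=a^4\rangle$. We use the splitting
$$G=\langle b,t:tbt^{-1}=b^2\rangle\ast_{\langle b\rangle=\langle a^2\rangle}\langle a\rangle ,$$
a variant of one in \cite[\S 4]{GL1}. The group $G$ is torsion-free, and it does not split over the trivial group. Indeed, the relation makes $a$ elliptic in any $G$-tree. With trivial edge stabilizers, $a$, $a^2$ and $a^4$ have the same unique fixed vertex, and $t$ fixes it too. So $\langle b\rangle\in M(G)$. The chain
$$\langle b\rangle<t^{-1}\langle b\rangle t<t^{-2}\langle b\rangle t^2<\cdots$$
shows that $h(G)=\infty$. Thus $G$ is accessible over minimal splittings and all its splitting sequences are finite, but it is not strongly accessible.
\end{example}

\begin{example}
Let $H$ be a finitely presented group containing every finite group, such as Thompson's group $V$. The minimal splitting subgroups of $H\ast\mathbb Z_2$ are its finite splitting subgroups, and $h(H\ast\mathbb Z_2)=\infty$. So even over finite groups, Dunwoody's theorem does not give a uniform bound on the lengths of splitting sequences.
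\end{example}

\begin{example}
Let $W$ have generators $s_1,\ldots,s_n$, $n\ge3$, with $m(s_i,s_{i+1})=4$ and all other labels infinite. Let $z_i$ generate the center of $D_i=\langle s_i,s_{i+1}\rangle$. Then $W$ is the product of the $D_i$ along a path with $n-2$ edges. Replace each edge $D_{i-1}\ast_{\langle s_i\rangle}D_i$ by
$$D_{i-1}\ast_{\langle s_i,z_{i-1}\rangle}\langle s_i,z_{i-1},z_i\rangle\ast_{\langle s_i,z_i\rangle}D_i .$$
The edge groups are finite, so this is a reduced $M(W)$-decomposition with $2n-4$ edges.

Next let $W$ be the free product of $(\mathbb Z_2)^r$ and $m$ copies of $\mathbb Z_2$, with $m\ge r\ge1$. Then $\lambda(W)=r$ and $|S|=r+m$. The construction for the lower bound in theorem \ref{Main} splits off one free factor $\mathbb Z_2$ in $r$ steps. Repeating it for each factor gives $\sigma(W)\ge rm$, while the bound in corollary \ref{Cox} is at most $6rm$.
\end{example}

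\begin{example}\label{last}
The Coxeter group $S_3\ast\mathbb Z_2$ has the minimal splitting $S_3\ast_{\mathbb Z_3}(\mathbb Z_3\ast\mathbb Z_2)$. So $S_3\ast\mathbb Z_2$, $\mathbb Z_3\ast\mathbb Z_2$, $\mathbb Z_3$ is a sequence as in theorem \ref{Hier}. Its last term is not a Coxeter group, and in particular is not conjugate to a visual subgroup.
\end{example}

Our methods leave two questions open.

\begin{enumerate}
\item Is $h(G)$ finite for every word hyperbolic group $G$?
\item Which finitely presented groups have only finite hierarchies over minimal splittings?
\end{enumerate}

\end{document}
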